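\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\scrH}{{\mathscr H}}
\newcommand{\scrK}{{\mathscr K}}
\newcommand{\scrO}{{\mathscr O}}
\newcommand{\scrS}{{\mathscr S}}
\newcommand{\scrV}{{\mathscr V}}
\newcommand{\pH}{{}^p\!\scrH}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Eckardt points, Prym threefolds and exceptional Tannaka groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
So far $E_6$ has been the only exceptional group known to occur as the Tannaka group of a subvariety of an abelian variety. We construct surfaces with Tannaka groups $F_4$ and $G_2$, and we show that no further exceptional type occurs for surfaces. We also prove that $E_6$ is the only exceptional type for smooth subvarieties, with no assumption on the dimension or on the normal bundle.
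\end{abstract}

\maketitle

\section*{Introduction}

Let $Z$ be an irreducible closed subvariety of a complex abelian variety $A$. Convolution of perverse sheaves attaches to it a connected semisimple group $G_Z$ with a faithful representation $V_Z$, see section~\ref{sec:tannaka}. Kr\"amer~\cite{Kr} asked whether this group can be exceptional, and he showed that it has type $E_6$ for the Fano surface and for the theta divisor in the intermediate Jacobian of a smooth cubic threefold. Later Kr\"amer, Lehn and Maculan~\cite{KLM} proved that these Fano surfaces are the only exceptional cases among smooth subvarieties with ample normal bundle and dimension $<\frac12\dim A$; see also~\cite{KM}. The group $G_2$ has been found for sheaves on elliptic curves with nontrivial local monodromy~\cite{Ka,CDRS}, and $F_4$ appears in the study of monodromy over the moduli space of cubic threefolds~\cite{KLiM}. To our knowledge neither was known to be of the form $G_Z$. We show that both are.

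\begin{thm}\label{thm:existence}
There are surfaces $Z$ in abelian fourfolds with $G_Z\cong F_4(\bbC)$, and surfaces $Z$ in abelian threefolds with $G_Z\cong G_2(\bbC)$.
\end{thm}

Both constructions are explicit, see theorems~\ref{thm:F4} and~\ref{thm:G2}. The first uses cubic threefolds with an Eckardt point. The second uses the cyclic triple covers of elliptic curves from Pirola's counterexample to a conjecture of Xiao~\cite{Pi}. For the two remaining types we prove:

\begin{thm}\label{thm:nonexistence}
If $G_Z$ has type $E_7$ or $E_8$, then $Z$ is singular and $\dim Z\geq 3$, respectively $\dim Z\geq 4$. The exceptional types of the groups $G_Z$ are therefore
\begin{enumerate}
\item precisely $G_2$, $F_4$ and $E_6$ if $Z$ runs through all surfaces,
\item precisely $E_6$ if $Z$ runs through all smooth subvarieties.
\end{enumerate}
\end{thm}

The same method removes the bound $\dim Z<\frac12\dim A$ from the characterization of Fano surfaces in~\cite{KLM} once $\dim A\geq5$, see corollary~\ref{cor:fano}. We do not know whether $E_7$ or $E_8$ occurs for some singular subvariety of higher dimension.

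Two ideas are taken from~\cite{KLM}: the Hodge decomposition is given by a cocharacter of the Tannaka group, and $E_7$ can be tested on the fibres of the sum morphism. The main new tool for theorem~\ref{thm:nonexistence} is a relation between Betti numbers, which reflects the absence of a primitive quartic invariant for exceptional groups (proposition~\ref{prop:betti}).

\section{The Tannakian framework}\label{sec:tannaka}

Put $g=\dim A$, and let $\Char(A)$ be the torus of rank one local systems on $A$. For an abelian subvariety $K$ we write $f_K\colon A\to A/K$ for the quotient and view $\Char(A/K)$ as a subtorus of $\Char(A)$. Direct images are derived. For a constructible complex $Q$ put
\[
 \Sigma^i(Q)=\{L\in\Char(A)\mid H^i(A,Q\otimes L)\neq0\},\qquad \Sigma(Q)=\bigcup_{i\neq0}\Sigma^i(Q).
\]
A complex is \emph{negligible} if its perverse cohomology sheaves have Euler characteristic zero. We write $\delta_Z$ for the perverse intersection complex of $Z$, and $Q*Q'=a_*(Q\boxtimes Q')$ for convolution along the sum morphism $a$. We use the following results.

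\smallskip
(T1) For a perverse sheaf $Q$, each $\Sigma^i(Q)$ is a finite union of translates of subtori $\Char(A/K)$, and $\Sigma(Q)\neq\Char(A)$. If $Q$ is simple, it is negligible if and only if $Q\cong L\otimes f_K^*Q'[\dim K]$ with $K\neq 0$, and one may then assume $\chi(Q')>0$. See~\cite{KW,Sch}.

\smallskip
(T2) Let $\delta$ be a sum of complexes $\delta_Z$. Convolution products of copies of $\delta$ and of its dual $(-\mathrm{id})^*\delta$ are sums of shifted simple perverse sheaves, and the summands with nonzero shift are negligible. Modulo negligible objects, these summands generate the category of representations of a reductive group $G(\delta)$. Every $L\notin\Sigma(\delta)$ gives a fibre functor $\omega=H^0(A,-\otimes L)$, and $G(\delta)$ is the subgroup of $GL(\omega(\delta))$ which fixes all tensors given by morphisms from $\delta_0$ to such products. Its characters correspond to skyscraper sheaves. See~\cite{KW} and~\cite[sect.~3]{JKLM}.

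\smallskip
(T3) Put $V_Z=\omega(\delta_Z)$, and let $G_Z$ be the derived group of $G(\delta_Z)^\circ$. This derived group is unchanged under translations and under direct images by isogenies. If the stabilizer $\{x\in A\mid Z+x=Z\}$ is trivial, then $V_Z$ is an irreducible representation of $G_Z$, and it is minuscule if in addition $Z$ is smooth~\cite[prop.~3.3, cor.~3.5, cor.~5.15]{JKLM}. If $Z=-Z$, Verdier duality gives a nondegenerate invariant bilinear form on $V_Z$, which is symmetric for even and alternating for odd $\dim Z$.

\begin{lem}\label{lem:jump}
Let $Q$ be a simple perverse sheaf which is not negligible. If $i\neq0$ and $\Sigma^i(Q)$ contains a translate of $\Char(A/K)$, then $\dim K>|i|$.
\end{lem}

{\em Proof.} By twisting and duality we may assume that $\Char(A/K)\subset\Sigma^i(Q)$ and $i<0$. For general $L\in\Char(A/K)$, generic vanishing on $A/K$ gives
\begin{equation}\label{eq:generic}
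 h^i(A,Q\otimes L)=\chi(\pH^if_{K*}Q).
\end{equation}
Put $c=\dim K$. The right hand side vanishes for $i<-c$. It also vanishes for $i=-c$, because $f_K^*(\pH^{-c}f_{K*}Q)[c]$ is a negligible subobject of $Q$ by~\cite[4.2.6]{BBD}. \qed

\begin{lem}\label{lem:hodge}
Let $Z$ have trivial stabilizer and dimension $d>0$, and let $X\to Z$ be a resolution. There is a semisimple element $h\in\mathrm{Lie}(G_Z)$ with the following properties.
\begin{enumerate}
\item Its eigenvalues on $V_Z$ lie in $d/2+\bbZ$ and are symmetric about zero. The largest one is $d/2$, with multiplicity $\chi(X,\omega_X)>0$.
\item Let $Q$ be a non-negligible simple summand of $\delta_Z*\delta_Z$ with support $Y$. Suppose that the part of the Hodge module $\pH^0(\delta_Z*\delta_Z)$ with strict support $Y$ is generically of type $(p,p)$ with finite monodromy. Then the largest eigenvalue of $h$ on $\omega(Q)$ is $\frac12\dim Y$.
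\end{enumerate}
\end{lem}

{\em Proof.} The construction of $h$ is due to~\cite{KLM}. Define $\omega$ by a local system $L$ of finite order, and let $h$ act as $(p-q)/2$ on the Hodge component $V_Z^{p,q}$. The Hodge numbers are Euler characteristics of complexes of coherent sheaves, so they are the same for $L$ and $L^{-1}$. Hence they are symmetric and $\tr h=0$. The spaces of invariant tensors in (T2) come from the Hodge submodules supported at the origin, so $h$ preserves them. Thus $h$ normalizes $G_Z$, and Schur's lemma gives $h\in\mathrm{Lie}(G_Z)$.

Now let $Q=\IC_Y(\mathbb M)$ be simple and not negligible, where $\mathbb M$ has finite monodromy, and put $m=\dim Y$. For unitary $L$, the Hodge types of $H^i(A,Q\otimes L)$ satisfy $p\leq m$, and the component of type $(m,i)$ is $H^i(A,\scrS\otimes L)$. Here $\scrS\neq0$ is the first nonzero step of the Hodge filtration of $Q$, a coherent sheaf; for $Q=\delta_Z$ it is the direct image of $\omega_X$~\cite{Sa}. By lemma~\ref{lem:jump}, for $i>0$ the locus in $\mathrm{Pic}^0(A)$ where $H^i(A,\scrS\otimes L)\neq0$ has codimension $>i$. So $\scrS$ is $M$-regular, hence continuously globally generated~\cite[prop.~2.13]{PP}, and $\chi(\scrS)>0$. Thus the type $(m,0)$ occurs in $\omega(Q)$. This gives (1), and also (2) because Tate twists do not change $p-q$. \qed

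\section{Eckardt points}\label{sec:eckardt}

Let $T\subset\bbP^4$ be a smooth cubic threefold, $A$ its intermediate Jacobian and $S\subset A$ its Fano surface. By~\cite{CG} we have $\chi(\delta_S)=27$ and $\chi(\scrO_S)=6$, and $\bbP^4$ can be identified with $\bbP T_0A$ so that the line $\ell_s$ given by $s\in S$ is $\bbP T_sS$. By~\cite[th.~2]{Kr} we have $G_S\cong E_6(\bbC)$.

Suppose that $T$ has an \emph{Eckardt point} $e$. This means that the lines through $e$ sweep out a cone over a smooth plane cubic, as happens on the Fermat cubic. These lines form an elliptic curve $E\subset S$, see~\cite{Ro}. Translate $S$ so that $E$ is a subgroup of $A$.

\begin{thm}\label{thm:F4}
Let $Z$ be the image of $S$ in the abelian fourfold $B=A/E$. Then $G_Z\cong F_4(\bbC)$, and $V_Z$ is its irreducible representation of dimension $26$.
\end{thm}

{\em Proof.} Let $\varphi\colon S\to Z$ be the projection. The point $\bbP T_0E$ lies on $\ell_s$ for all $s\in E$, so it equals $e$. Hence $\varphi$ is unramified outside $E$. The scheme $\varphi^{-1}(0)=E$ is a Cartier divisor, so $\varphi$ lifts to a morphism from $S$ to the blowup of $B$ at the origin. The preimage of the exceptional divisor $\bbP^3$ is $E$, and the map $E\to\bbP^3$ sends $s$ to the projection of $\ell_s$ from $e$. This map is a closed embedding. So the lift is a closed embedding over a neighbourhood of the exceptional divisor, and $\varphi$ is birational.

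The normalization of $Z$ is therefore obtained from $S$ by contracting $E$. It has exactly one singular point, so the stabilizer of $Z$ is trivial. The decomposition theorem gives
\[
 \varphi_*\delta_S\cong\delta_Z\oplus\delta_0 .
\]
Hence $V_Z$ is irreducible of dimension $26$.

Choose $L\in\Char(B)$ outside $\Sigma(\delta_Z)$. Its pullback to $A$ lies outside $\Sigma(\delta_S)$, and the corresponding fibre functors give $V_S=V_Z\oplus\bbC$. The functor $f_{E*}$ commutes with convolution and sends $\delta_0$ to $\delta_0$. So every tensor fixed by $G(\delta_S)$ is fixed by $G(\delta_Z)$. It follows that $G_Z\subset G_S$, and $G_Z$ has rank at most six.

The irreducible representations of simple Lie algebras in dimensions $2$, $13$ and $26$ are listed in~\cite[table~1]{Kr}, apart from those of $A_1$ and the standard representations of the classical types. In rank at most six they leave the types $A_1$, $A_1\times A_1$ and $F_4$ for $G_Z$. In the first two cases the largest eigenvalue of $h\neq0$ on $V_Z$ has multiplicity $1$, $2$ or $13$. By lemma~\ref{lem:hodge} this multiplicity is $6$. \qed

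\section{Prym threefolds}\label{sec:prym}

Let $F$ be an elliptic curve with origin $o$, and let $P_1,P_2,P_3\in F$ be distinct nonzero points with sum zero. Choose a function $y$ with divisor $P_1+P_2+P_3-3o$, and consider the cyclic triple cover
\[
 \pi\colon C\longrightarrow F,\qquad w^3=y,
\]
with deck transformation $\sigma$. It is ramified at three points $p_1,p_2,p_3$, so $C$ has genus four. The divisor $\kappa=p_1+p_2+p_3$ is a theta characteristic and a fibre of $w\colon C\to\bbP^1$. Hence $C$ is not hyperelliptic and $|\kappa|$ is its only $g^1_3$.

Write $W_n$ for the locus of effective divisor classes of degree $n$. The theta divisor $\Theta=W_3-\kappa\subset JC$ is symmetric and stable under $\sigma$, and its only singularity is a double point at the origin. The kernel $P$ of the norm map $JC\to F$ is connected, so it is an abelian threefold.

\begin{thm}\label{thm:G2}
The intersection $Z=\Theta\cap P$ is an irreducible surface with $G_Z\cong G_2(\bbC)$, and $V_Z$ is the irreducible representation of dimension $7$.
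\end{thm}

The proof rests on two lemmas, which are shown in section~\ref{sec:seven}.

\begin{lem}\label{lem:seven}
The divisor $Z\subset P$ is reduced and irreducible, $Z^3=18$, and the origin is its only singular point. There is a resolution $\rho\colon X\to Z$ with $\chi_{\mathrm{top}}(X)=9$ and $\chi(\scrO_X)=2$, which is an isomorphism outside the origin and for which $\rho^{-1}(0)$ is a curve with two components.
\end{lem}

\begin{lem}\label{lem:reducible}
For general $z\in Z$, the curve $Z\cap(Z+z)$ is reducible.
\end{lem}

{\em Proof of theorem~\ref{thm:G2}.} By lemma~\ref{lem:seven}, the stabilizer of $Z$ is trivial and $\rho_*\delta_X\cong\delta_Z\oplus\delta_0^{\oplus2}$. So $V_Z$ is irreducible of dimension $7$, and it is orthogonal since $Z=-Z$. This leaves the types $A_1$, $B_3$ and $G_2$. By lemma~\ref{lem:hodge} the eigenvalues of $h$ on $V_Z$ are
\[
 1,\,1,\,0,\,0,\,0,\,-1,\,-1,
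\]
which excludes $A_1$.

To exclude $B_3$, consider the sum morphism $a\colon X\times X\to P$. We have
\[
 a_*\delta_{X\times X}\cong(\delta_Z*\delta_Z)\oplus\delta_Z^{\oplus4}\oplus\delta_0^{\oplus4}.
\]
Over a general point of $P$ the fibre of $a$ is a smooth intersection of two ample divisors, so it is an irreducible curve. Over a general point $z\in Z$ the fibre consists of the strict transform of $Z\cap(z-Z)=Z\cap(Z+z)$ and of two copies of $\rho^{-1}(0)$. By lemma~\ref{lem:reducible} it is a curve with at least six components. So $\scrH^{-2}(\delta_Z*\delta_Z)$ has rank one at the general point of $P$, and rank at least two at the general point of $Z$.

Near the general point of a divisor, an intersection complex with support $P$ is a single shifted sheaf whose rank does not go up along the divisor. Hence $\delta_Z*\delta_Z$ has an unshifted simple summand $Q$ with support $Z$, and $Q$ is not negligible by (T1). The part with strict support $Z$ is generically a summand of the second cohomology of the fibres of $a$, which has a basis indexed by their components. So lemma~\ref{lem:hodge}(2) applies, and the largest eigenvalue of $h$ on $\omega(Q)\subset V_Z\otimes V_Z$ is $1$. But for type $B_3$ the irreducible summands of $V_Z\otimes V_Z$ have dimensions $1$, $21$ and $27$, and the largest eigenvalues of $h$ on them are $0$, $2$ and $2$. \qed

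\section{The number $7$ and a reducible intersection}\label{sec:seven}

We keep the notation of section~\ref{sec:prym}. Let $\eta$ be the pullback to $C$ of a nonzero holomorphic form on $F$. Its divisor is $2\kappa$.

\medskip

{\em Proof of lemma~\ref{lem:seven}.} Consider the morphism $\nu\colon C^{(3)}\to\mathrm{Pic}^3(F)$ induced by $\pi$, and put $X'=\nu^{-1}(3o)$. The Abel--Jacobi map sends $X'$ onto $Z$. It contracts the line $|\kappa|\subset X'$ to the origin and is an isomorphism elsewhere.

A divisor $D$ is a critical point of $\nu$ if and only if $\eta$ vanishes on $D$, that is, $D\leq2\kappa$. The divisors $2p_i+p_j$ with $i\neq j$ do not lie on $X'$, since the points $P_1,P_2,P_3$ are distinct. So $D=\kappa$ is the only critical point on $X'$. In suitable local coordinates $t_i$ at the points $p_i$ we have
\[
 \nu=t_1^3+t_2^3+t_3^3 .
\]
This singularity has Milnor number $8$ and geometric genus $1$, and one blowup $X\to X'$ resolves it with an elliptic exceptional curve. As $Z$ is ample, $X'$ is connected, and being normal it is irreducible. The fibre $\rho^{-1}(0)$ consists of the elliptic curve and of the strict transform of $|\kappa|$. The origin is singular on $Z$ because it is singular on $\Theta$.

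Poincar\'e's formula gives $Z^3=\Theta^3\cdot P=6\,C\cdot P=6\deg\pi=18$. A general fibre of $\nu$ is isomorphic to a smooth divisor on $P$ which is algebraically equivalent to $Z$. It has $\chi_{\mathrm{top}}=18$ and $\chi(\scrO)=3$. Therefore
\[
 \chi_{\mathrm{top}}(X)=18-8-1=9,\qquad \chi(\scrO_X)=3-1=2. \qed
\]

\medskip

{\em Proof of lemma~\ref{lem:reducible}.} We first show that $Z$ is the only even divisor in its linear system. Lift $-\mathrm{id}$ to $\scrO_P(Z)$ so that it acts trivially on the fibre at the origin. The section defining $Z$ is even, since $\Theta$ has multiplicity two there. Let $h^\pm$ be the dimensions of the spaces of even and odd sections. Then $h^++h^-=3$, and the holomorphic Lefschetz formula gives
\[
 8(h^+-h^-)=\sum_{x\in P[2]}\epsilon(x),
\]
where $\epsilon(x)=\pm1$ is the action on the fibre at $x$. The function $\epsilon$ is invariant under $\sigma$. Since $1+\sigma+\sigma^2=0$ on $P$, the group $\langle\sigma\rangle$ acts freely on $P[2]\setminus\{0\}$. So the sum is $\equiv1$ modulo $3$, which forces $h^+=1$.

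Next we vary the curve while keeping $P$ fixed, as Pirola does~\cite{Pi}. If $x$ is a function on $F$ with polar divisor $2o$, the forms $\eta$, $\eta/w$, $\eta/w^2$, $x\eta/w^2$ are a basis of $H^0(C,\omega_C)$. So the two eigenvalues of $\sigma$ on $T_0P$ have multiplicities $1$ and $2$, and the polarized deformations of $(P,\sigma)$ depend on $1\cdot2=2$ parameters. The data $(F,P_1,P_2,P_3)$ depend on three parameters, and $C$ determines them up to finitely many choices. Hence $C$ lies in a non-isotrivial family of such covers $C_t$ over a disc along which the polarized Prym variety is constant.

The corresponding divisors $Z_t\subset P$ are even. The line bundles $\scrO_P(Z_t)$ are symmetric and vary continuously, so they are constant. By the first step, $Z_t=Z$ for all $t$.

Since $\kappa-\sigma p$ is linearly equivalent to an effective divisor for every point $p$, the curve
\[
 \Gamma_t=\{p-\sigma p\mid p\in C_t\}
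\]
lies on $Z_t=Z$. It generates $P$, so its geometric genus is at least three, and $C_t\to\Gamma_t$ is birational by the Hurwitz formula. Thus there are infinitely many distinct curves $\Gamma_t$, and their union is Zariski dense in $Z$.

The Gauss map $\gamma\colon Z\setminus\{0\}\to\bbP^2$ of the ample divisor $Z$ is generically finite, so the pairs $(u,v)$ with $\gamma(u)=\gamma(v)$ form a set of dimension two. Hence for all $z\in Z$ outside some curve, the scheme $Z\cap(Z+z)$ is a curve with only finitely many singular points. Take such a point of the form $z=p-\sigma p\in\Gamma_t$. On $JC_t$ we have Weil's decomposition of cycles~\cite[sect.~11.9]{BL}
\[
 \Theta\cdot(\Theta+z)=(W_2+p-\kappa)+(\kappa-\sigma p-W_2).
\]
Each of the two surfaces on the right surjects onto the elliptic curve under the norm map, so it meets $P$ in a curve. These two curves have no common component, since $Z\cap(Z+z)$ would be singular along it. So $Z\cap(Z+z)$ is reducible for a Zariski dense set of $z\in Z$, hence for general $z\in Z$. \qed

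\medskip

This completes the proof of theorem~\ref{thm:existence}.

\section{A relation between Betti numbers}\label{sec:betti}

In this section $Z$ has trivial stabilizer, $\delta=\delta_Z$, and the pair $(G,V)=(G_Z,V_Z)$ is one of those in the table below. Normalize the invariant form on $\mathrm{Lie}(G)$ so that coroots have square $2$. The invariant polynomials of degree four are the multiples of $(x,x)^2$. So there are constants $I,J$ with $\tr_Vx^2=I\cdot(x,x)$ and $\tr_Vx^4=J\cdot(x,x)^2$, and they are found by evaluating on a coroot. Put $\phi(k)=Ik/12+Jk^2/6$.
\[
\begin{array}{|c|c|c|c|c|}\hline
 G&\dim V&I&J&\phi(k)\\\hline
 E_6&27&6&3&k(k+1)/2\\
 E_7&56&12&6&k(k+1)\\
 E_7/\pm1&133&36&24&3k+4k^2\\\hline
\end{array}
\]
In each case the normalizer of $G$ in $GL(V)$ is $G\cdot\bbC^*$. Thus $G$ is the kernel of a character of $G(\delta)$, which corresponds to a point of $A$. After a translation of $Z$ this point is zero, and we assume from now on that $G(\delta)=G$.

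For a complex $Q$ and a local system $L\in\Char(A)$ of finite order, put
\[
 e_L(Q)=\sum_i(-1)^i\,h^i(A,Q\otimes L)\,e^{is}\in\bbQ[[s]].
\]
By hard Lefschetz, $e_L(\delta)=\sum_jn_j(L)(2-e^s-e^{-s})^j$ with integers $n_j(L)$. Equivalently,
\begin{equation}\label{eq:nj}
 h^i(A,\delta\otimes L)=\sum_j\binom{2j}{j-i}\,n_j(L).
\end{equation}
Put $k(L)=n_1(L)/I$.

By lemma~\ref{lem:jump}, every component of $\Sigma(\delta)$ is a translate of some $\Char(A/K)$ with $\dim K\geq2$. Let $K_1,\dots,K_r$ be the abelian \emph{surfaces} with $\Char(A/K_j)\subset\Sigma(\delta)$, and choose general points $L_j\in\Char(A/K_j)$ of finite order. Write $k=k(1)$, $n_2=n_2(1)$ and $k_j=k(L_j)$. By lemma~\ref{lem:jump} and~\eqref{eq:generic} we have $n_i(L_j)=0$ for $i\geq2$, and
\begin{equation}\label{eq:kj}
 Ik_j=\chi(\pH^{-1}f_{K_j*}\delta)>0.
\end{equation}

\begin{prop}\label{prop:betti}
We have $n_2=\phi(k)-\sum_{j=1}^r\phi(k_j)$.
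\end{prop}

{\em Proof.} Let $R$ be the split Grothendieck ring of the category of direct summands of sums of convolution powers of $\delta$. It surjects onto the representation ring $R(G)$, and the kernel is spanned by the negligible objects. The maps $e_L\colon R\to\bbQ[[s]]$ are ring homomorphisms. For the Adams operation $\psi^2=\mathrm{Sym}^2-\Lambda^2$ they satisfy $e_L(\psi^2Q)(s)=e_L(Q)(2s)$. Let $\Delta(Q)$ be the coefficient of $s^4$ in $e_1(Q)-\sum_je_{L_j}(Q)$.

We claim that $\Delta$ kills negligible objects. Take an indecomposable one, $Q=L_0\otimes f_K^*Q'[m]$ with $\chi(Q')>0$. Then $L_0^{-1}\Char(A/K)\subset\Sigma(Q)$, and $\Sigma(Q)\subset\Sigma(\delta)$ by the K\"unneth formula. So $\dim K\geq2$. We have $e_L(Q)=0$ unless $L\otimes L_0$ is trivial on $K$, and in that case
\[
 e_L(Q)=(-1)^m\chi(Q')\,s^{2\dim K}+\text{higher terms}.
\]
Only $\dim K=2$ matters for $\Delta$. If $L_0$ is trivial on $K$, then $K=K_j$ for exactly one $j$, and the contributions of $e_1$ and $e_{L_j}$ cancel. All other contributions vanish, because $L_j$ lies on only one component of $\Sigma(\delta)$. This proves the claim.

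So $\Delta$ is a linear form on $R(G)\otimes\bbQ$. It kills the fifth power of the augmentation ideal and satisfies $\Delta\circ\psi^2=16\,\Delta$. The completion of $R(G)\otimes\bbQ$ at this ideal is the ring of Weyl invariant power series on a Cartan subalgebra, where $\psi^2$ acts as $2^m$ in degree $m$. Hence $\Delta$ only depends on the part of degree four of a character.

For $V$ this part is $J(x,x)^2/24$, and for $(V-\dim V)^2$ it is $I^2(x,x)^2/4$. Since $e_L(\delta)=\dim V-Ik(L)s^2+O(s^4)$, we have $\Delta((V-\dim V)^2)=I^2(k^2-\sum_jk_j^2)$. It follows that
\[
 \Delta(V)=\frac J6\Bigl(k^2-\sum_jk_j^2\Bigr).
\]
On the other hand $2-e^s-e^{-s}=-s^2-s^4/12-\cdots$, so $\Delta(V)=n_2-I(k-\sum_jk_j)/12$. \qed

\medskip

To see that the numbers $k(L)$ are integers, or nearly so, we use linear complexes as in~\cite{GL,LP}. On $\bbP=\bbP H^1(A,\bbC)$, cup product with the tautological class defines a complex of vector bundles
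\[
 \scrK(Q)\colon\quad\cdots\to H^i(A,Q\otimes L)\otimes\scrO(i)\to H^{i+1}(A,Q\otimes L)\otimes\scrO(i+1)\to\cdots
\]

\begin{lem}\label{lem:bundle}
On a general plane $\Pi\subset\bbP$, the complex $\scrK(\delta)$ has cohomology only in degree zero, and this cohomology is the vector bundle $\scrV$ associated to a principal $G$-bundle via $V$. We have $k(L)\in\bbZ$ in the first two rows of the table, and $4k(L)\in\bbZ$ in the third.
\end{lem}

{\em Proof.} Let $\xi\in H^1(A,\bbC)$. For any $Q$, the cohomology of $(H^\bullet(A,Q\otimes L),\xi\cup)$ is a page of the spectral sequence of a first order and higher order deformation of $L$ along $\xi$. So in each degree its dimension is at least that of $H^\bullet(A,Q\otimes L\otimes\exp(t\xi))$ for small $t\neq0$. If $Q$ is the direct image of the constant sheaf on a smooth projective variety, then equality holds by formality~\cite{BW}. Equality passes to direct summands, hence to $\delta$. So $\scrK(\delta)$ is exact in nonzero degrees at $[\xi]$ if and only if $\xi$ is not tangent to a component of $\Sigma(\delta)$ through $L$. These tangent spaces have codimension at least four, and $\Pi$ avoids them.

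By the K\"unneth formula, $\scrK$ takes convolution to the tensor product. So for each direct summand $Q$ of a convolution power of $\delta$, the complex $\scrK(Q)|_\Pi$ is quasi-isomorphic to a vector bundle of rank $\chi(Q)$. We obtain a tensor functor from $\Rep(G)$ to vector bundles on $\Pi$, that is, a principal $G$-bundle.

If $s$ denotes the hyperplane class, then $\mathrm{ch}(\scrV)=e_L(\delta)$, so $c_2(\scrV)=Ik(L)$. For simply connected $G$, the second Chern class of $V$ is $I$ times a generator of $H^4(BG,\bbZ)$, which gives $k(L)\in\bbZ$. In the third row, pull back by a morphism $\Pi\to\Pi$ given by quadrics. This multiplies $c_2$ by four, and it kills the obstruction in $H^2(\Pi,\bbZ/2)$ to lifting the bundle to the simply connected group. \qed

\section{The absence of $E_7$ and $E_8$}\label{sec:E7}

{\em Proof of theorem~\ref{thm:nonexistence}.} Suppose that $G_Z$ is exceptional. The stabilizer $\Gamma$ of $Z$ is finite, since otherwise $\delta_Z$ is negligible. The complex $\delta_{Z/\Gamma}$ is a summand of the direct image of $\delta_Z$ on $A/\Gamma$, so by (T3) the group $G_{Z/\Gamma}$ is a nontrivial quotient of $G_Z$. If $Z$ is smooth, then so is $Z/\Gamma$. We may therefore assume that $\Gamma$ is trivial, and also that $Z-Z$ generates $A$. Put $d=\dim Z$.

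Let $\lambda$ be the highest weight of $V_Z$. By lemma~\ref{lem:hodge}, the element $h$ is conjugate to a nonzero dominant coweight with $\langle\lambda,h\rangle=d/2$. For $E_8$ the fundamental weights and coweights satisfy $\langle\omega_i,\omega_j^\vee\rangle\geq2$, so $d\geq4$. For $E_7$, with Bourbaki's labelling, the only values below $2$ are
\begin{equation}\label{eq:cartan}
 \langle\omega_1,\omega_7^\vee\rangle=\langle\omega_7,\omega_1^\vee\rangle=1,\qquad
 \langle\omega_2,\omega_7^\vee\rangle=\langle\omega_7,\omega_2^\vee\rangle=\langle\omega_7,\omega_7^\vee\rangle=\tfrac32.
\end{equation}
If $\lambda=\omega_7$, then $V_Z$ is symplectic of dimension $56$. After the translation of section~\ref{sec:betti} we have $Z=-Z$, so $d$ is odd by (T3), and $d\geq3$ by~\eqref{eq:cartan}. The only other possibility with $d\leq2$ is $d=2$, $\lambda=\omega_1$, $h=\omega_7^\vee$. It is excluded by lemma~\ref{lem:surface} below.

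If $Z$ is smooth, then $V_Z$ is minuscule, so the type is $E_6$, or $E_7$ with $\lambda=\omega_7$. The latter is excluded by lemmas~\ref{lem:torsion} and~\ref{lem:threefold} below. Theorem~\ref{thm:existence} and~\cite{Kr} show that the remaining types occur. \qed

\begin{lem}\label{lem:surface}
There is no surface with trivial stabilizer and with $G_Z$ of type $E_7$, $\lambda=\omega_1$ and $h=\omega_7^\vee$.
\end{lem}

{\em Proof.} Let $X$ be a resolution of such a surface. It is of general type. The eigenvalues of $h$ on the adjoint representation have multiplicities $27,79,27$, so $\chi(\scrO_X)=27$. The direct image of $\delta_X$ is the sum of $\delta$ and of perverse skyscraper sheaves. So~\eqref{eq:nj} gives $n_2=1$ and $36k=b_1(X)-4$. This number is even and nonnegative, and $4k\in\bbZ$. Hence $2k$ is a nonnegative integer.

By~\eqref{eq:kj} the map $X\to A/K_j$ is not semismall, so its image is a curve. For its Stein factorization $X\to Y_j$ we get $2g(Y_j)-2=36k_j$. As before $2k_j\in\bbZ$, and so $g(Y_j)\geq10$. A general fibre of $X\to Y_j$ has genus at least two and generates $K_j$, so these fibrations are distinct.

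If $r\geq2$, a general fibre $F$ of $X\to Y_1$ dominates $Y_2$. By~\cite{Be} we then have
\[
 \chi(\scrO_X)\geq(g(F)-1)(g(Y_1)-1)\geq81,
\]
a contradiction. So $r\leq1$. Putting $k_1=0$ if $r=0$, proposition~\ref{prop:betti} reads
\[
 1=(k-k_1)(3+4k+4k_1).
\]
This is impossible, as the first factor lies in $\frac12\bbZ$ and the second is at least $3$. \qed

\medskip

In the next two lemmas $X=-X$ is a smooth subvariety of dimension $d$ with trivial stabilizer, such that $X-X$ generates $A$. We assume that $\delta=\delta_X$ has $G(\delta)=E_7(\bbC)$ and $\dim V=56$.

\begin{lem}\label{lem:torsion}
The number $N$ of $2$-torsion points on $X$ is $\equiv8$ modulo $16$, and $d\leq3$.
\end{lem}

{\em Proof.} Let $\iota=-\mathrm{id}$. By the holomorphic Lefschetz formula, $N/2^d$ is the alternating trace of $\iota^*$ on $H^\bullet(X,\scrO_X)$. So $2^d$ divides $N$, and it suffices to prove the congruence.

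Let $\tau$ act on $H^i(A,\delta)=H^{i+d}(X,\bbC)$ as $(-1)^i\iota^*$. It commutes with cup product by classes in $H^1(A,\bbC)$, so it induces an involution of the bundle $\scrV$ of lemma~\ref{lem:bundle} for $L=1$. The invariant tensors in $\scrV^{\otimes n}$ are given by the classes in $H^{nd}(X^n,\bbC)$ with support in the fibre of the sum morphism over the origin. This space is stable under $\iota$, so $\tau$ normalizes $G$ in each fibre of $\scrV$. For $n=2$ the space is spanned by the class of the antidiagonal, which is fixed by $\iota$. Hence $\tau$ also preserves the symplectic form, and it lies in $G$.

Let $\scrV_\pm$ be the eigenbundles of $\tau$. By hard Lefschetz we can write
\[
 \sum_i(-1)^i\tr(\tau\mid H^i(A,\delta))\,t^i=\sum_jm_j(2-t-t^{-1})^j,\qquad m_j\in\bbZ.
\]
Taking $t=e^s$ shows that $m_0=\mathrm{rk}\,\scrV_+-\mathrm{rk}\,\scrV_-$ and $m_1=c_2(\scrV_+)-c_2(\scrV_-)$. Taking $t=-1$, the topological Lefschetz formula gives
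\[
 \pm N\equiv m_0+4m_1\pmod{16}.
\]
Up to sign and conjugacy, $\tau$ is either the identity or the element $\alpha^\vee(-1)$ for a root $\alpha$. In the first case $m_0=56$ and $m_1=12k$.

In the second case the structure group reduces to the centralizer of $\tau$, which has type $A_1\times D_6$. The two eigenspaces are a half-spin representation of dimension $32$ and $\bbC^2\otimes\bbC^{12}$, so $m_0=8$. Summing over the weights $\mu$ of $V$, we find
\[
 \frac12\sum_\mu\mu(\tau)\,\mu(x)^2=4\Bigl(\frac{(x,x)}2-\alpha(x)^2\Bigr).
\]
Hence $m_1=4(k-c)$, where $c\in\bbZ$ is the second Chern number of the rank three bundle given by the Lie algebra of the factor $A_1$. In both cases $m_0\equiv8$ modulo $16$ and $4\mid m_1$. \qed

\begin{lem}\label{lem:threefold}
We have $d\neq3$.
\end{lem}

{\em Proof.} Assume that $d=3$, so $c_3(\Omega^1_X)=56$. The bundle $\Omega_X^1$ is globally generated, and $\omega_X$ is ample because the Gauss map to the Grassmannian is finite~\cite{Ran}. Whenever an abelian subvariety $K$ is given, a bar denotes images in $A/K$.

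\smallskip
\emph{Step 1. If $X$ contains a translate $F$ of an abelian surface $K$, then $\dim\bar X=3$, and $X$ contains at most nine such translates.}

The conormal bundle $M=\omega_X|_F$ of $F\subset X$ is ample, and it is generated by the $1$-forms on $A/K$. So $M^2\geq6$, and $F$ maps finitely to the projectivized tangent cone of $\bar X$ at the point $\bar F$. Hence $\dim\bar X=3$.

Near $F$, a general $1$-form from $A/K$ is locally of the form $d(tu)$, where $t$ is an equation of $F$ and $t=u=0$ defines a smooth curve in $|M|$. This curve is open and closed in the zero scheme of the form on $X$, and it contributes its canonical degree $M^2$ to $c_3(\Omega_X^1)$. The other components contribute nonnegatively, as one sees by perturbing to a form with isolated zeros. So there are at most $56/6$ translates.

\smallskip
\emph{Step 2. If $\dim K=2$, then $\dim\bar X=3$. If $\dim K=3$, then $\dim\bar X\geq2$.}

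Otherwise, by step 1 and because $X$ is not stable under $K$, all fibres of $X\to\bar X$ are divisors in translates of $K$. The components of the general fibre are of general type, hence ample, so this fibre is connected. Let $Y$ be the normalization of $\bar X$, and put $W=A\times_{A/K}Y$. Then $X$ is a prime divisor in the fourfold $W$ and contains no fibre of the smooth morphism $W\to Y$. By the Ramanujam--Samuel theorem~\cite[21.14.1]{EGA} it is a Cartier divisor. So $W$ is smooth along $X$, and therefore $Y$ is smooth.

Let $D$ be the class of $X$ in $W$, and let $c_i$ be the Chern classes of $\Omega_W^1$, which are pulled back from $\Omega_Y^1$. Then
\[
 56=D^4+D^3c_1+D^2c_2.
\]
By Riemann--Roch, the difference and the sum of $\chi(\scrO_W(\pm X))$ are $-D^3c_1/6$ and $(D^4+D^2(c_1^2+c_2))/12$. Together with Noether's formula, this shows that $D^3c_1$ and $D^4$ are divisible by $6$.

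If $Y$ is a curve, then $c_2=0$. If $Y$ is a surface, then $\pH^{-1}f_{K*}\delta$ is the direct image of $\delta_Y$. So by~\eqref{eq:generic} and lemma~\ref{lem:jump} we have $\deg c_2(\Omega^1_Y)=12k(L)$ for general $L\in\Char(A/K)$ of finite order, and $k(L)\in\bbZ$ by lemma~\ref{lem:bundle}. In both cases $6$ divides $56$, a contradiction.

\smallskip
\emph{Step 3. We have $r=0$ and $g\geq6$.}

By step 2 the map $X\to A/K_j$ is generically finite. So $\pH^{-1}f_{K_j*}\delta$ is a skyscraper sheaf, and its length is the number of translates of $K_j$ in $X$. This number is at most nine by step 1, whereas by~\eqref{eq:kj} it is a positive multiple of $12$. Hence $r=0$. Now~\eqref{eq:nj} and proposition~\ref{prop:betti} give
\[
 b_1(X)=6+k(k+1)\neq10.
\]
If $g=4$, then $56=X^4$ would be divisible by $4!$. If $g=5$, then step 2 shows that $\dim\bar X=\min(3,\dim A/K)$ for all $K$, so $X$ is geometrically nondegenerate. A normal geometrically nondegenerate subvariety of dimension $>g/2$ has the same algebraic fundamental group as $A$, by~\cite[sect.~4]{De}. This would give $b_1(X)=10$.

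\smallskip
As in the proof of proposition~\ref{prop:betti}, the equality $r=0$ has the following consequence:
\begin{itemize}
\item[$(*)$] If a shift of $\delta_Y$ is a negligible summand of $\delta*\delta$, then the connected stabilizer of $Y$ has dimension at least three.
\end{itemize}

\smallskip
\emph{Step 4. The sum morphism $a\colon X\times X\to A$ is semismall.}

Suppose that $Y=X+X$ has dimension $\leq5$. Then $\delta_Y[6-\dim Y]$ is a summand of $\delta*\delta$, and it is negligible by (T2). Let $K$ be the connected stabilizer of $Y$. Since $K\neq A$, the image $\bar X$ is not a point. Since $\bar Y=\bar X+\bar X$ has finite stabilizer, we get $0<\dim\bar X<\dim\bar Y\leq5-\dim K$. By $(*)$ this forces $\dim K=3$ and $\dim\bar X=1$, contrary to step 2. So $a$ is generically finite.

The only fibre of dimension three lies over the origin. Thus if $a$ is not semismall, it has fibres of dimension two over a threefold $Y$. The local system $R^4a_*\bbC$ on an open subset of $Y$ contains the constant sheaf, so $\delta_Y[-1]$ is a summand of $\delta*\delta$. By $(*)$, $Y$ is a translate of an abelian threefold $K$. By step 2, only finitely many fibres of $X\to\bar X$ have dimension two, and none has dimension three. So $a^{-1}(Y)$ has dimension at most four, whereas it should contain a divisor.

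\smallskip
\emph{Step 5. The adjoint representation.}

By step 4 we have $\delta*\delta=\bigoplus_Y\IC_Y(\mathbb M_Y)$, where $\mathbb M_Y$ is the permutation local system on the components of dimension $3-\frac12\dim Y$ of the general fibre over $Y$. In particular lemma~\ref{lem:hodge}(2) applies to all non-negligible summands. Since $d$ is odd, $\Lambda^2\delta$ is the part which is invariant under the exchange of the two factors of $X\times X$. So whenever $\mathbb M_Y\neq0$, the sum of all components gives a summand $\delta_Y\subset\Lambda^2\delta$. On the other hand
\[
 \mathrm{Sym}^2V=V(2\omega_7)\oplus V(\omega_1),\qquad\Lambda^2V=V(\omega_6)\oplus\bbC.
\]
By~\eqref{eq:cartan} we have $h=\omega_2^\vee$ or $h=\omega_7^\vee$. Accordingly the supports of the perverse sheaves belonging to $V(\omega_1)$, $V(\omega_6)$, $V(2\omega_7)$ have dimensions $4,6,6$ or $2,4,6$.

Let $Y$ be the support belonging to the adjoint representation $V(\omega_1)$. Comparing dimensions, the summand $\delta_Y\subset\Lambda^2\delta$ must be negligible. By $(*)$ we get $\dim Y=4$, and the connected stabilizer $K$ of $Y$ has dimension at least three. The representation $V(2\omega_7)$ occurs in a tensor power of the adjoint representation, so its support $X+X$ lies in a sum of copies of $Y$. Hence $Y-Y$ generates $A$. It follows that $\dim K=3$, and that $\bar Y$ is a curve whose differences generate $A/K$.

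Let $D\subset X\times X$ be a prime divisor which maps onto $Y$. It dominates one of the factors, say the first. For general $x\in X$, the fibre $D_x\subset X$ is a surface with $\bar D_x\subset\bar Y-\bar x$. Recall that $\dim\bar X\geq2$. Only finitely many prime divisors $S\subset X$ satisfy $\dim\bar S\leq\dim\bar X-2$. If the general $D_x$ contained one of them, then $D=X\times S$ and $\bar X+\bar S\subset\bar Y$, which is impossible.

So $\dim\bar X=2$ and $\bar D_x=\bar Y-\bar x$. This shows that $\bar Y-\bar X\subset\bar X$, so $\bar X$ is stable under translation by $\bar Y-\bar Y$. Hence $\bar X=A/K$. But $\dim A/K=g-3\geq3$, a contradiction. \qed

\medskip

This completes the proof of theorem~\ref{thm:nonexistence}. We end with the application to Fano surfaces.

\begin{cor}\label{cor:fano}
Let $\dim A\geq5$, and let $X\subset A$ be a smooth subvariety with ample normal bundle and trivial stabilizer. If $G_X$ is exceptional, then $X$ is isomorphic to the Fano surface of a smooth cubic threefold, and $\mathrm{Alb}(X)\to A$ is an isogeny.
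\end{cor}

{\em Proof.} By theorem~\ref{thm:nonexistence} the type is $E_6$, so $\dim V_X=27$. For $d=2$ the claim is proved in~\cite[sect.~1.2]{KLM}. Otherwise~\cite[sect.~1.3]{KLM} shows that $d\in\{4,6\}$ and $g\leq d+2$. The Euler characteristic of a smooth divisor is divisible by $g!$, so $g=d+2$.

Since the normal bundle is ample, every nonzero holomorphic $1$-form $\xi$ on $A$ has only finitely many zeros on $X$. So the complex $(H^\bullet(X,\bbC),\xi\cup)$ is exact outside degree $d$ by~\cite[prop.~3.4]{GL}. By the proof of lemma~\ref{lem:bundle}, no such form is tangent to a component of $\Sigma(\delta_X)$ at the trivial local system. Hence $r=0$.

By Sommese's Lefschetz theorem~\cite{So} we have $b_i(X)=\binom{2g}i$ for $i\leq2d-g=d-2$. Solving~\eqref{eq:nj} for $L=1$ gives $n_d,n_{d-1},\ldots=1,4,14,48,165$, as far as $n_2$. So $n_2=14$ for $d=4$, and $n_2=165$ for $d=6$. Neither is of the form $k(k+1)/2$, contrary to proposition~\ref{prop:betti}. \qed

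\end{document}
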